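\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title{Malleable scheduling on unrelated machines\\ beyond the assignment LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A malleable job may run on several machines in unison, for a time that depends on their total speed. For makespan minimization with unrelated speeds, Fotakis, Matuschke and Papadigenopoulos obtained the approximation ratio $\alpha^*=3.14619\ldots$, the larger root of $\alpha=2+\ln\alpha$, by rounding an assignment LP. Chen recently proved that $\alpha^*$ is the exact integrality gap of that LP. We give a deterministic polynomial-time $(\alpha^*-\delta)$-approximation algorithm, where $\delta>0$ is a very small absolute constant. The algorithm solves a stronger LP, perturbs the solution by means of a majority coloring and the Beck--Fiala theorem, and fills the schedule from both ends. We also show that the integrality gap of the job configuration LP lies between $5/2$ and $\alpha^*-\delta$, where the previous bounds were $2$ and $\alpha^*$. Finally, we raise the NP-hardness of approximation from $\frac{e}{e-1}$ to $2$.
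\end{abstract}

\section{Introduction}

A scheduler for a parallel system has to decide both when a job runs and how much of the system it receives. The model of \emph{malleable}, or \emph{moldable}, jobs \cite{DL89,TWY92} makes both decisions part of the problem. Fotakis, Matuschke and Papadigenopoulos \cite{FMP} extended it to systems in which the usefulness of a machine differs from job to job.

\smallskip\noindent{\bf The Model.}
We are given jobs $\J$, machines $\M$, and a speed $s_{i,j}\in\mathbb{Z}_{\ge0}$ for each machine $i$ and job $j$. A schedule gives each job $j$ a starting time and a set $S\subseteq\M$ of positive total speed $\sigma_j(S)=\sum_{i\in S}s_{i,j}$. The job then occupies all machines of $S$, without interruption, for time $f_j(S):=f_j(\sigma_j(S))$. A machine handles one job at a time. The positive functions $f_j$ are given by value oracles and satisfy two assumptions:
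\begin{enumerate}
\item the processing time $f_j(q)$ is non-increasing in $q$;
\item the work $q f_j(q)$ is non-decreasing in $q$.
\end{enumerate}
The goal is to minimize the makespan, and $\OPT$ denotes its optimal value. We call this problem \emph{malleable scheduling on unrelated machines}.

\smallskip\noindent{\bf The Barrier at $\alpha^*$.}
The main result of \cite{FMP} is a $\frac{2e}{e-1}$-approximation algorithm that rounds an extreme point of an assignment LP. The appendix of that paper tunes a threshold and obtains the ratio
\[
\alpha^*=3.14619\ldots,\qquad\text{the larger root of }\alpha=2+\ln\alpha .
\]
(The theorem there prints this constant truncated to $3.1461$.) Chen \cite{Chen} showed that the integrality gap of the assignment LP equals $\alpha^*$. As a candidate for doing better he pointed to the \emph{job configuration LP}. For a target makespan $C$, this LP has a variable $y_{j,S}\ge0$ whenever $f_j(S)\le C$, and the constraints
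\[
\text{[CLP($C$)]:}\qquad \sum_S y_{j,S}=1\quad\forall j\in\J,\qquad\quad
\sum_{j}\sum_{S\ni i}f_j(S)\,y_{j,S}\le C\quad\forall i\in\M .
\]
He proved that its integrality gap lies in $[2,\alpha^*]$. It remained open whether this relaxation, or any polynomial-time algorithm, beats $\alpha^*$.

\subsection{Related Work}

On identical machines, malleable jobs with non-decreasing work are well understood; see \cite{MRT07,JL18}. For non-malleable jobs on unrelated machines, Lenstra, Shmoys and Tardos \cite{LST90} gave a $2$-approximation and showed that ratios below $3/2$ are NP-hard to achieve. Correa et al.\ \cite{CM15} adapted their rounding to splittable jobs with setup times and introduced a job configuration LP for that model. The algorithm of \cite{FMP} builds on both papers.

The best NP-hardness bound that we know of for our problem is $\frac{e}{e-1}$ \cite{FMP}. For restricted assignment and for uniform speeds, Chen \cite{Chen} improved the ratios of \cite{FMP} to $2$ and $2+\epsilon$, respectively. Non-additive speed functions are studied in \cite{FMP2,FMP3}.

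\subsection{Contribution and Techniques}

Our main result is that $\alpha^*$ is not the approximability threshold of the problem.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that malleable scheduling on unrelated machines has a deterministic polynomial-time $(\alpha^*-\delta)$-approximation algorithm.
\end{theorem}

In the resulting schedule, each machine takes part in at most two jobs that use several machines. The next natural target would be the ratio $2$, as for non-malleable jobs. We show that the configuration LP cannot certify this ratio, and that no smaller ratio is possible.

\begin{theorem}\label{thm:gap}
The integrality gap of {\rm[CLP($C$)]} is at least $5/2$ and at most $\alpha^*-\delta$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Unless $P=NP$, malleable scheduling on unrelated machines has no polynomial-time approximation algorithm with ratio less than $2$.
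\end{theorem}

These results do not determine the threshold. Moreover, the value of $\delta$ produced by our proof is far too small to matter numerically. The content of Theorem~\ref{thm:main} is that the barrier can be passed.

The proof starts from the rounding of \cite{FMP}, which is tight for a job only in a very specific situation. A fraction of about $0.466$ of the job lies on one fast machine, and the rest is spread in a prescribed way over many slow machines. We express the distance from this situation by a convex function and treat it as slack. We also let some jobs run at the end of the schedule, in the spirit of the two-shelf algorithms for identical machines \cite{MRT07}.

We then add one constraint per job to the assignment LP. It is a softened form of a constraint used for the Santa Claus problem \cite{DRZ20}. In the dual of the stronger LP, a Cauchy--Schwarz argument shows that jobs without slack must share their slow machines with one another. Such jobs can trade load, and a trade in either direction creates slack. We use the majority colorings of Kreutzer et al.\ \cite{KOSZW} to keep the trades from cancelling, and the Beck--Fiala theorem \cite{BF81} to make their side effects negligible. A final LP passes the slack on to the jobs that still lack it.

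\section{The general framework}\label{sec:framework}

As in \cite{FMP}, we design a relaxed decision procedure \cite{HS87}. Given a target $C$, it either certifies that $\OPT>C$ or finds a schedule whose makespan is bounded in terms of $C$. We scale time so that $C=1$. We assume that $f_j(\M)\le1$ for all $j$, since otherwise $\OPT>1$.

Let $\eps>0$ be a sufficiently small rational absolute constant. Constants hidden in $O(\cdot)$ depend neither on $\eps$ nor on the instance. Fix a rational $h$ with $\alpha^*-1\le h\le\alpha^*-1+\eps^{30}$. Then $2.146<h<2.15$ and $\ln(1+h)\le h-1$. Put
\begin{gather*}
\beta=1/h\in(0.465,\,0.466),\qquad \mu=1-\beta\in(0.534,\,0.535),\\
\kappa=\eps^3,\qquad\theta=\eps^5,\qquad\tau=\eps^{23},\qquad\eta=\eps^{29}.
\end{gather*}

Following \cite{FMP}, let $\gamma_j$ be the least positive integer with $f_j(\gamma_j)\le1$, and let $r_{i,j}=\max\{s_{i,j},\gamma_j\}$. Write $W_j=\gamma_jf_j(\gamma_j)$. Pairs with $s_{i,j}=0$ are ignored throughout. For the other pairs, define the \emph{cost} and the \emph{rate}
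\[
c_{i,j}=\frac{r_{i,j}f_j(r_{i,j})}{s_{i,j}},\qquad v_{i,j}=\frac1{c_{i,j}},
\]
and let $v_j(S)=\sum_{i\in S}v_{i,j}$. We classify the machines from the point of view of job $j$.
\begin{itemize}
\item Machine $i$ is \emph{major} if $v_{i,j}\ge2/5$, and \emph{minor} otherwise. These machines form the sets $A_j$ and $B_j$, respectively.
\item A minor machine is \emph{tiny} if $v_{i,j}\le\tau$, and \emph{medium} otherwise.
\item A major machine is \emph{elastic} if $f_j(s_{i,j}+\lceil W_j/4\rceil)\le c_{i,j}-\kappa$.
\end{itemize}

\begin{fact}\label{fact:basic}
Let $j$ be a job and $S$ a nonempty set of machines.
\begin{enumerate}
\item[(a)] $f_j(\{i\})\le c_{i,j}$. Also $v_{i,j}\le s_{i,j}/W_j$, with equality if $i\in B_j$.
\item[(b)] $f_j(S)\le\max\{1,1/v_j(S)\}$.
\item[(c)] If $f_j(S)\le1$, then $f_j(S)\,v_{i,j}\ge s_{i,j}/\sigma_j(S)$ for all $i\in S$.
\end{enumerate}
\end{fact}
\begin{proof}
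The inequalities in (a) hold because the work is non-decreasing. If $s_{i,j}\ge\gamma_j$, then $c_{i,j}=f_j(s_{i,j})\le1$. Hence a minor machine has $r_{i,j}=\gamma_j$, which gives the equality.

For (b), suppose that $\sigma_j(S)<\gamma_j$, as otherwise $f_j(S)\le1$. Then $v_j(S)=\sigma_j(S)/W_j$ and $\sigma_j(S)f_j(S)\le W_j$. In (c) we have $\sigma_j(S)\ge r_{i,j}$, and so $r_{i,j}f_j(r_{i,j})\le\sigma_j(S)f_j(S)$.
\end{proof}

Our variables are \emph{loads} $z_{i,j}$. The \emph{mass} of $j$ on $i$ is $v_{i,j}z_{i,j}$. We use the following linear functions of $z$:
\begin{center}
\begin{tabular}{ll}
$x_j(z)$ & the total mass of $j$,\\
$a_j(z)$, $b_j(z)$ & its mass on major and on minor machines, so that $x_j=a_j+b_j$,\\
$d_j(z)$, $e_j(z)$ & its mass on medium and on elastic machines.
\end{tabular}
\end{center}
With $t_+=\max\{t,0\}$, our relaxation asks for $z\ge0$ such that
\begin{align}
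\text{[SLP]:}\quad&\sum_{j\in\J}z_{i,j}\le1&&\forall i\in\M,\label{lp:machine}\\
&1\le x_j(z)\le2&&\forall j\in\J,\label{lp:job}\\
&\sum_{i\in B_j}v_{i,j}\big(z_{i,j}-b_j(z)-\eps\big)_+\le\eps+\frac6\eps\big(e_j(z)+x_j(z)-1\big)&&\forall j\in\J.\label{lp:new}
\end{align}
Constraints \eqref{lp:machine} and \eqref{lp:job} are equivalent to the assignment LP of \cite{FMP}. Constraint \eqref{lp:new} is convex and becomes linear with one auxiliary variable per term. Roughly, it says that the load of $j$ on a minor machine should not exceed the fraction of $j$ on all minor machines.

\begin{proposition}\label{prop:valid}
If {\rm[CLP(1)]} is feasible, and in particular if $\OPT\le1$, then {\rm[SLP]} is feasible.
\end{proposition}
\begin{proof}
Fix $j$ and a set $S$ with $t:=f_j(S)\le1$. We find a load vector for $j$ that satisfies \eqref{lp:job} and \eqref{lp:new} and is at most $t\mathbf 1_S$. Averaging these vectors with the weights $y_{j,S}$ then proves the claim.

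The vector $z=t\mathbf 1_S$ has mass at least $1$ by Fact~\ref{fact:basic}(c). The left side of \eqref{lp:new} is always at most $b_j(z)$. So if the mass exceeds $2$, we scale $z$ down to mass $2$, and \eqref{lp:new} holds. Now assume that $x_j(z)\le2$. If $S\subseteq B_j$ or $t\le\eps$, the left side of \eqref{lp:new} is zero. Otherwise $S$ contains a major machine $i$, and $c_{i,j}\ge t>\eps$. Put $\sigma=\sigma_j(S)$ and $\hat s=s_{i,j}+\lceil W_j/4\rceil$.

(i) If $i$ is elastic, then $e_j(z)\ge2\eps/5$, and the right side of \eqref{lp:new} exceeds $2$.

(ii) If $i$ is not elastic and $\sigma\le\hat s$, then $t>c_{i,j}-\kappa$. Hence $a_j(z)\ge t/c_{i,j}\ge1-\eps^2$, and so $b_j(z)\le x_j(z)-1+\eps^2$.

(iii) If $i$ is not elastic and $\sigma>\hat s$, then $s_{i,j}c_{i,j}\ge W_j$ gives
\[
t\sigma\ge\hat sf_j(\hat s)\ge\Big(s_{i,j}+\frac{W_j}4\Big)(c_{i,j}-\kappa)\ge W_j\Big(1+\frac\eps4\Big)(1-\eps^2)\ge W_j\Big(1+\frac\eps5\Big).
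\]
We have $x_j(z)-1=\sum_{k\in S}(tv_{k,j}-s_{k,j}/\sigma)$, and all terms are non-negative by Fact~\ref{fact:basic}(c). For a minor machine $k$, the term equals $tv_{k,j}(1-W_j/(t\sigma))\ge tv_{k,j}\eps/6$. Hence $b_j(z)\le\frac6\eps(x_j(z)-1)$.
\end{proof}

We need the standard description of extreme points. The \emph{support} of $z$ is the bipartite graph of the pairs $(i,j)$ with $z_{i,j}>0$.

\begin{proposition}[\cite{LST90}]\label{prop:forest}
Consider a polytope defined by $z\ge0$, one linear constraint for each machine $i$ in the variables $z_{i,\cdot}$, and one for each job $j$ in the variables $z_{\cdot,j}$. The support of any extreme point is a pseudoforest, that is, each component has at most one cycle.
\end{proposition}

We orient every pseudoforest so that all in-degrees are at most one. A job $j$ then has at most one \emph{parent} machine $p(j)$ and a set $T(j)$ of \emph{children}. A machine is a child of at most one job, its \emph{owner}.

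Let $z^*$ be a solution of [SLP], and put $Q_j=\{i\in B_j: z^*_{i,j}>1/2\}$. These sets are pairwise disjoint. Call $j$ \emph{reserved} if $v_j(Q_j)\ge19/20$, and \emph{ordinary} otherwise. A reserved job will run on $Q_j$. We put $\rho_i=0.495$ if $i\in Q_j$ for a reserved job $j$, and $\rho_i=0$ otherwise. Then
\begin{align}
f_j(Q_j)&\le\tfrac{20}{19}\le0.495\,h-\kappa&&\text{for every reserved job $j$},\label{eq:restime}\\
\sum_{j\text{ ordinary}}z^*_{i,j}&\le1-\tfrac{100}{99}\rho_i&&\text{for every machine $i$}.\label{eq:resload}
\end{align}
From here to the end of Section~\ref{sec:algorithm}, load vectors and sums over jobs involve only ordinary jobs.

\medskip\noindent\textsc{Algorithm:}
\begin{enumerate}
\item Solve [SLP]. If it is infeasible, report that $\OPT>1$. Otherwise determine the reserved jobs.
\item Transform the solution $z^*$ into a perturbed vector $z^1$ (Section~\ref{sec:perturb}).
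\item Solve a second LP, whose coefficients are read off from $z^1$ (Section~\ref{sec:final}).
\item Round an extreme point of the second LP (Section~\ref{sec:rounding}).
\end{enumerate}

\section{The rounding scheme}\label{sec:rounding}

In this section $z\ge0$ is a load vector whose support is an oriented pseudoforest, and
\begin{equation}\label{eq:L}
\rho_i+\sum_jz_{i,j}\le L\le1\qquad\forall i\in\M .
\end{equation}

\subsection{Filling the schedule from both ends}

Let $m_j$ be the mass of $j$ on its parent, with $m_j=0$ if there is none. Let $T(j,\zeta)=\{i\in T(j):z_{i,j}\ge\zeta\}$. The \emph{type} of a job is the first of the following conditions that it satisfies, if there is one.
\begin{enumerate}
\item $m_j\ge\beta$.
\item $v_j(T(j,\zeta))\ge1/(1+h\zeta)$ for some $\zeta\in[0,1]$. (It suffices to try the loads of $j$ on its children.)
\item The parent of $j$ is elastic, $m_j\ge\beta-\kappa/5$, and $v_j(T(j,1-\kappa/5))\ge1/4$.
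\end{enumerate}
The first two types correspond to the two rules of \cite{FMP}.

\begin{proposition}\label{prop:schedule}
If every ordinary job has a type, then a schedule of all jobs with makespan at most $1+hL$ can be found in polynomial time.
\end{proposition}
\begin{proof}
A job of type 1 is assigned to its parent $i$, where it takes time at most $c_{i,j}\le hz_{i,j}$. A job of type 2 is assigned to $T(j,\zeta)$. By Fact~\ref{fact:basic}(b) it takes time at most $1+h\zeta$, which is at most $1+hz_{i,j}$ for each machine $i$ that it uses.

A job of type 3 is at first assigned to its parent $i$. Since $z_{i,j}=c_{i,j}m_j\ge0.46\,c_{i,j}$, we have
\begin{equation}\label{eq:over}
c_{i,j}-hz_{i,j}=c_{i,j}(1-hm_j)\le c_{i,j}h\kappa/5\le\kappa z_{i,j}.
\end{equation}
Elasticity implies $c_{i,j}>\kappa$, so we also have $z_{i,j}>\kappa/5$.

On every machine $i$ that has $\rho_i=0$ and is the parent of a job of type 3, we pick one such job $j$ and \emph{accelerate} it by giving it the machines of $T(j,1-\kappa/5)$ as well. By Fact~\ref{fact:basic}(a), its speed grows by an integer that is at least $W_j/4$. Its time is therefore at most $c_{i,j}-\kappa$. This is less than $5/2$, and hence less than $1+hz_{k,j}$ for each child $k$ that it uses.

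Consider any machine $i$. Its owner $u$, if it uses $i$, needs time at most $1+hz_{i,u}$. The other jobs on $i$ are the jobs of types 1 and 3 with parent $i$, and possibly one reserved job. By \eqref{eq:over}, the jobs of type 3 exceed their allowances $hz_{i,j}$ by at most $\kappa$ in total. This excess is offset by the accelerated job if $\rho_i=0$, and by \eqref{eq:restime} if $\rho_i>0$. By \eqref{eq:L}, the total time needed on $i$ is at most $1+hL$.

Start all jobs of type 2 at time $0$, and let all reserved and accelerated jobs finish at time $1+hL$. Each machine has at most one job of the first group, namely its owner. It also has at most one job of the second group. Indeed, if an accelerated owner uses $i$, then the rest of the left side of \eqref{eq:L} is at most $\kappa/5$, so $i$ has no reserved job and is not the parent of a job of type 3. If no accelerated owner uses $i$, the claim holds by construction. All remaining jobs use a single machine and fit in between.
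\end{proof}

\subsection{A convex condition for having a type}

Define
\begin{align*}
G_j(z)&=\sum_{i\text{ tiny for }j}v_{i,j}(z_{i,j}-\eps)_++(1-\eps)\,d_j(z)-(\mu-\eps+3\eps^2),\\
\Gamma_j(z)&=\tfrac1{400}\max\big\{\,|a_j(z)-\beta|,\ \ \kappa\,e_j(z),\ \ \tau\,G_j(z)\,\big\}.
\end{align*}
The function $\Gamma_j$ is non-negative. It is a maximum of affine functions of $z_{\cdot,j}$, in each of which the coefficient of $z_{i,j}$ has absolute value at most $v_{i,j}/400$.

\begin{proposition}\label{prop:convex}
If $x_j(z)+\Gamma_j(z)\ge1$, then $j$ has a type.
\end{proposition}
\begin{proof}
Suppose that $j$ has no type, and put $D=1-x_j(z)$. We show that $D>0$ and that each of the three terms in the maximum is at most $200D$. Then $x_j(z)+\Gamma_j(z)\le1-D/2<1$.

Number the children of $j$ so that their loads satisfy $z_1\ge z_2\ge\cdots$. Let $v_k$ be their rates, and put $q_k=v_1+\dots+v_k$ and $q_0=0$. As $j$ is not of type 2, we have $q_k<1/(1+hz_k)$, that is, $z_k<(1/q_k-1)/h$. Define a step function $Y$ on $(0,1]$ by $Y=z_k$ on $(q_{k-1},q_k]$ and $Y=0$ elsewhere. Then
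\[
Y(q)\le Z(q):=\min\Big\{1,\frac{1/q-1}h\Big\},\qquad\text{and}\qquad\int_0^1Z=\frac{\ln(1+h)}h\le\mu .
\]
Put $\Delta=\int_0^1(Z-Y)\ge0$. Since $x_j(z)=m_j+\int_0^1 Y$ and $m_j<\beta$,
\[
D\ge(\beta-m_j)+\Delta>0 .
\]
For $0\le u<v_k$ we have $Z(q_k-u)-z_k\ge\min\{1-z_k,u/h\}\ge(1-z_k)u/h$. Integrating over $u$ gives
\begin{equation}\label{eq:steps}
\Delta\ge\frac15\sum_k(1-z_k)v_k^2 .
\end{equation}

As $x_j(z)<1$, all three terms in the maximum are at most $1$. So we may assume that $D<1/200$. Then $m_j>2/5$, so $j$ has a major parent. No child is major, because such a child would have $z_k<1.5/h<0.7$, and \eqref{eq:steps} would give $\Delta>0.009$. It follows that $|a_j(z)-\beta|=\beta-m_j\le D$.

If $e_j(z)>0$, then the parent is elastic. Since $j$ is not of type 3, either $\beta-m_j>\kappa/5$, or $Y<1-\kappa/5$ on the interval $(\frac14,\frac1{1+h})$. This interval has length more than $0.06$, and $Z=1$ on it. In both cases $D\ge\kappa/200$, and so $\kappa e_j(z)\le200D$.

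Finally, $(1-\eps)z_k\le(z_k-\eps)_++\eps(1-z_k)$. We apply this to the medium children and use \eqref{eq:steps} to get
\[
G_j(z)\le\int_0^1(Z-\eps)_+-(\mu-\eps+3\eps^2)+\frac{5\eps\Delta}\tau .
\]
Since $Z\ge\eps$ on $(0,\frac1{1+h\eps}]$, the integral is at most $\mu-\frac{\eps}{1+h\eps}\le\mu-\eps+3\eps^2$. Hence $\tau G_j(z)\le5D$.
\end{proof}

\section{An $(\alpha^*-\delta)$-approximation for unrelated machines}\label{sec:algorithm}

It remains to find a vector that satisfies the condition of Proposition~\ref{prop:convex} for every job, with $L$ bounded away from $1$.

\subsection{Perturbing the solution}\label{sec:perturb}

We first concentrate the loads on minor machines. Consider all non-negative vectors on the pairs $(i,j)$ with $i\in B_j$ that give each machine the same total load on such pairs as $z^*$, and each job the same mass $b_j$. Take an extreme point of this polytope, and extend it by the loads of $z^*$ on major pairs. Call the result $\bar z$. By Proposition~\ref{prop:forest}, the minor pairs in the support of $\bar z$ form a pseudoforest. Let
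\[
z^0=(1-\eps^2)\bar z+\eps^2z^* .
\]
The vectors $z^*$, $\bar z$ and $z^0$ agree on all major pairs, on the total load of each machine, and on $x_j,a_j,b_j,e_j$.

Let $y_i$ be the total load in $z^0$ of the jobs for which machine $i$ is tiny. We call $j$ \emph{anchored} if
\[
\phi_j:=\sum_{i\in A_j}v_{i,j}z^0_{i,j}\,y_i\ \ge\ \theta .
\]
A pair $(i,u)$ with $u\ne j$ and $i\in B_j\cap B_u$ is a \emph{partner} of $j$ if
\begin{enumerate}
\item[(I)] $u$ is anchored and $v_{i,u}\le v_{i,j}$, or
\item[(II)] $i$ is tiny for $u$ and $v_{i,j}\ge\eps$.
\end{enumerate}
Define
\[
\omega_{j,u}=\sum_{i:\,(i,u)\text{ partner of }j}v_{i,j}z^0_{i,j}z^0_{i,u},\qquad\omega_j=\sum_u\omega_{j,u}.
\]
We call $j$ \emph{mobile} if it is anchored and $\omega_j\ge\theta$. Our aim is to give every mobile job some slack. We use two known tools, and recall their proofs because we need the weighted forms.

\begin{fact}[Kreutzer et al.\ \cite{KOSZW}]\label{fact:color}
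The vertices of a loopless digraph with non-negative arc weights can be colored with four colors, in polynomial time, so that at most half of the weight leaving any vertex goes to vertices of its own color.
\end{fact}
\begin{proof}
A color consists of two bits. Order the vertices. From left to right, choose the first bit of each vertex so that at most half of its weight to earlier vertices goes to vertices with the same first bit. From right to left, choose the second bit in the same way for the weight to later vertices.
\end{proof}

\begin{fact}[Beck and Fiala \cite{BF81}]\label{fact:bf}
Given rational vectors $w_1,\dots,w_n$ with $\|w_k\|_1\le t$, one can find signs with $\|\sum_k\pm w_k\|_\infty\le2t$ in polynomial time.
\end{fact}
\begin{proof}
Maintain coefficients in $[-1,1]$, initially $0$, and call a vector undecided while its coefficient is not $\pm1$. Call a coordinate large if the absolute values of the undecided vectors in it sum to more than $t$. There are fewer large coordinates than undecided vectors. So we can move the undecided coefficients, without changing the sum in any large coordinate, until one more vector is decided. Once a coordinate is not large, it changes by at most $2t$.
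\end{proof}

\begin{proposition}\label{prop:perturb}
One can compute in polynomial time a vector $z^1$ with the same machine loads as $z^0$ such that
\begin{enumerate}
\item[(a)] $|z^1_{i,j}-z^0_{i,j}|\le4\eps^3z^0_{i,j}$ for all $i$ and $j$;
\item[(b)] $|x_j(z^1)-x_j(z^0)|\le7\eps^{30}$ for all $j$;
\item[(c)] $\Gamma_j(z^1)\ge\eta$ for every mobile job $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
The \emph{transfer from $u$ to $j$ on $i$} is the vector with entry $z^0_{i,j}z^0_{i,u}$ at $(i,j)$, the negative of this at $(i,u)$, and zeros elsewhere. We only add linear combinations of transfers, so the machine loads never change.

For an anchored job $j$, let $U^j$ be $1/\phi_j$ times the sum of the transfers from $u$ to $j$ on $i$, over all $i\in A_j$ and all $u$ for which $i$ is tiny. Then $a_j(U^j)=x_j(U^j)=1$, and $a_u(U^j)=0$ for $u\ne j$. Moreover,
\begin{equation}\label{eq:side}
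\sum_{u\ne j}|x_u(U^j)|\le\frac\tau{\phi_j}\sum_{i\in A_j}z^0_{i,j}y_i\le\frac{5\tau}2 .
\end{equation}

Color the mobile jobs by Fact~\ref{fact:color}, using the weights $\omega_{j,u}$. The other jobs have no color. For a mobile job $j$, let $V^j$ be the sum of the transfers from $u$ to $j$ on $i$, over all partners $(i,u)$ of $j$ such that $u$ does not have the color of $j$. This vector involves only minor pairs. It raises the mass of $j$ by some amount $g_j\ge\omega_j/2\ge\theta/2$, and it lowers the mass of each $u\ne j$ by some amount $g_{j,u}\ge0$. Every partner satisfies $v_{i,u}\le v_{i,j}$, and a partner of kind (II) satisfies $v_{i,u}\le(\tau/\eps)v_{i,j}$. By \eqref{lp:machine} and \eqref{lp:job}, we obtain
\begin{equation}\label{eq:sums}
\sum_ug_{j,u}\le g_j\le2,\qquad\sum_{u\text{ not anchored}}g_{j,u}\le\frac{2\tau}\eps,\qquad\sum_jg_{j,u}\le b_u(z^0)\le2 .
\end{equation}
We compensate these changes of mass on the major machines, by setting
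\[
P^j=V^j-g_jU^j+\sum_{u\text{ anchored}}g_{j,u}U^u .
\]
By \eqref{eq:side} and \eqref{eq:sums}, the vector $w_j=(x_u(P^j))_u$ satisfies
\[
\|w_j\|_1\le\frac{2\tau}\eps+4\cdot\frac{5\tau}2\le3\eps^{22}.
\]
Also $a_j(P^j)=-g_j$, and $0\le a_u(P^j)\le g_{j,u}$ for $u\ne j$. In particular, $a_u(P^j)=0$ for all other jobs $u$ of the color of $j$.

Starting from $z^0$, we perform rounds $k=1,2,3,4$ with step sizes $\xi_k=\eps^8(\theta/32)^{k-1}$. A job is \emph{active} in round $k$ if it has color $k$ and currently satisfies $|a_j-\beta|<\xi_k\theta/4$. We choose signs for the vectors $w_j$ of the active jobs by Fact~\ref{fact:bf}, and add $\xi_k\sum_{j\text{ active}}\pm P^j$ with these signs. The final vector is $z^1$.

Round $k$ changes each mass $x_u$ by at most $6\eps^{22}\xi_k$, which proves (b).

For (a), write the vector added in round $k$ as $\xi_k$ times $\sum_j\pm V^j+\sum_ut_uU^u$. By \eqref{eq:sums} we have $|t_u|\le2$, since $g_{j,u}=0$ when $j$ and $u$ are both active. As machine loads are at most $1$, the first sum is at most $z^0_{i,u}$ in absolute value at $(i,u)$, and the second is at most $2z^0_{i,u}/\theta$. The total relative change is therefore at most $\sum_k3\xi_k/\theta\le4\eps^3$.

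For (c), let $j$ have color $k$. Round $k$ changes $a_j$ by $\xi_kg_j\ge\xi_k\theta/2$ in absolute value if $j$ is active, and leaves it unchanged otherwise. Either way, $|a_j-\beta|\ge\xi_k\theta/4$ holds after this round. By \eqref{eq:sums}, the later rounds change $a_j$ by at most $2\sum_{l>k}\xi_l\le\xi_k\theta/8$. Hence
\[
|a_j(z^1)-\beta|\ge\xi_4\theta/8=2^{-18}\eps^{28}\ge400\eta .\qedhere
\]
\end{proof}

\subsection{Distributing the slack}\label{sec:final}

Call $j$ \emph{rich} if $\Gamma_j(z^1)\ge\eta$. For a rich job, let $\ell_j$ be an affine piece of $\Gamma_j$ that attains the maximum at $z^1$. For every other job let $\ell_j=0$. In both cases $\ell_j\le\Gamma_j$ everywhere. The second LP is
\begin{align*}
\text{[LP$'$]:}\quad\text{minimize }L\quad\text{subject to}\quad&\rho_i+\sum_jz_{i,j}\le L&&\forall i\in\M,\\
&x_j(z)+\ell_j(z)\ge1&&\text{for all ordinary }j,\\
&z\ge0 .
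\end{align*}
Call $j$ \emph{critical} if it is not rich and $x_j(z^1)<1+\eta$. We first show that if [LP$'$] has a large optimum, then its dual is concentrated on critical jobs.

\begin{proposition}\label{prop:dual}
Suppose that the optimum of {\rm[LP$'$]} exceeds $1-\eps^{30}$. Then there are a probability distribution $\lambda$ on the critical jobs and prices $\pi_i\ge0$ such that
\begin{equation}\label{eq:prices}
\lambda_jv_{i,j}\le\pi_i\quad\text{for all $i$ and all critical $j$},\qquad\quad\sum_i\pi_i\le1+O(\eps).
\end{equation}
\end{proposition}
\begin{proof}
Write the constraint of job $j$ as $\sum_i\hat v_{i,j}z_{i,j}\ge\chi_j$, where $|\hat v_{i,j}-v_{i,j}|\le v_{i,j}/400$. For a critical job, $\hat v_{i,j}=v_{i,j}$ and $\chi_j=1$. Let $\psi_j=\sum_i\hat v_{i,j}z^1_{i,j}-\chi_j$ be the slack of this constraint at $z^1$. By Proposition~\ref{prop:perturb}(b), we have $\psi_j\ge-7\eps^{30}$ for all $j$, and $\psi_j\ge\eta/2$ if $j$ is not critical. Also $\chi_j+\psi_j\ge1/2$ and $\chi_j\le3$.

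Let $L$ be the optimum. By LP duality, there are $\pi,\lambda\ge0$ with
\[
\sum_i\pi_i=1,\qquad\lambda_j\hat v_{i,j}\le\pi_i,\qquad L=\sum_i\pi_i\rho_i+\sum_j\lambda_j\chi_j .
\]
The vector $z^1$ is non-negative and has the same machine loads as $z^*$. So \eqref{eq:resload} gives
\[
\sum_j\lambda_j(\chi_j+\psi_j)\le\sum_i\pi_i\sum_jz^1_{i,j}\le1-\tfrac{100}{99}\sum_i\pi_i\rho_i .
\]
It follows that $\sum_j\lambda_j\le2$ and
\[
\tfrac1{99}\sum_i\pi_i\rho_i+\sum_j\lambda_j\psi_j\le1-L<\eps^{30}.
\]
Thus $\sum_i\pi_i\rho_i=O(\eps^{30})$, and the jobs that are not critical have total weight $O(\eps^{30}/\eta)=O(\eps)$. From the formula for $L$, the critical jobs have total weight at least $1-O(\eps)$. Restrict $\lambda$ to these jobs, and divide $\lambda$ and $\pi$ by their total weight.
\end{proof}

The next proposition is the core of the analysis.

\begin{proposition}\label{prop:core}
No probability distribution $\lambda$ on the critical jobs admits prices satisfying \eqref{eq:prices}.
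\end{proposition}
\begin{proof}
Suppose that $\lambda$ and $\pi$ exist. We write $\E$ for the expectation over $j\sim\lambda$, and $\pi(S)=\sum_{i\in S}\pi_i$.

\smallskip\noindent\emph{Step 1: Properties of critical jobs.}
Let $j$ be critical. By Proposition~\ref{prop:perturb}(c), it is not mobile. From $\Gamma_j(z^1)<\eta$, $x_j(z^1)<1+\eta$ and Proposition~\ref{prop:perturb}(a,b), the common values on $z^*$, $\bar z$ and $z^0$ satisfy
\[
a_j=\beta+O(\eps^3),\qquad b_j=\mu+O(\eps^3),\qquad e_j+x_j-1=O(\eps^3).
\]
Constraint \eqref{lp:new} therefore gives
\begin{equation}\label{eq:box}
\sum_{i\in B_j}v_{i,j}(z^*_{i,j}-\mu-2\eps)_+=O(\eps).
\end{equation}
Next, $G_j(z^1)<400\eta/\tau=O(\eps^6)$ and $z^1\ge(1-2\eps^2)\bar z$. The function $G_j$ is non-decreasing, with slope at most $v_{i,j}$ in $z_{i,j}$, so $G_j(\bar z)\le O(\eps^2)$. On the other hand,
\[
G_j(\bar z)=b_j-\mu+\eps-3\eps^2-\eps\big(N_j+d_j(\bar z)\big),\quad\text{where}\quad N_j=\sum_{i\text{ tiny for }j}v_{i,j}\min\{\bar z_{i,j}/\eps,1\}.
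\]
We conclude that
\begin{equation}\label{eq:cover}
N_j+d_j(\bar z)\ge1-O(\eps).
\end{equation}

\smallskip\noindent\emph{Step 2: Almost all critical jobs are anchored.}
Orient the pseudoforest of minor pairs in the support of $\bar z$. In this step, parents, children and owners refer to this orientation. Let $\M'$ be the set of machines $i$ that have an owner $u$ such that $i$ is tiny for $u$ and $\bar z_{i,u}\ge\eps^2$. Note that $y_i\ge\eps^2/2$ for $i\in\M'$.

The parent of $j$ contributes at most $\tau$ to $N_j$. By \eqref{eq:prices}, a child $i$ contributes at most $\pi_i$ to $\lambda_jN_j$ if $i\in\M'$, and at most $\eps\pi_i$ otherwise. Each machine has at most one owner, so $\E[N_j]\le\pi(\M')+O(\eps)$. Together with \eqref{eq:prices} and \eqref{eq:cover}, this gives
\[
\pi(\M\setminus\M')\le\E[d_j(\bar z)]+O(\eps).
\]
Let $R_j$ be the mass of $j$ in $\bar z$ on those machines of $\M'$ that are major or medium for $j$. By \eqref{eq:prices} and \eqref{lp:machine},
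\[
\E[a_j+d_j(\bar z)-R_j]\le\sum_{i\notin\M'}\sum_j\lambda_jv_{i,j}\bar z_{i,j}\le\pi(\M\setminus\M').
\]
Hence $\E[R_j]\ge\beta-O(\eps)$.

We now bound $R_j$ from above. A machine of $\M'$ that is medium for $j$ is not a child of $j$. So the only medium machine that can contribute to $R_j$ is the parent, and its contribution is less than $2/5$.

If $j$ is not anchored, its major machines in $\M'$ contribute at most $2\phi_j/\eps^2\le2\eps^3$. In this case $R_j\le2/5+O(\eps)$.

If $j$ is anchored, then $\omega_j<\theta$, because $j$ is not mobile. Suppose that its parent $i$ is medium and lies in $\M'$. If $v_{i,j}<\eps$, it contributes at most $\eps$. Otherwise the partners of kind (II) give $v_{i,j}z^0_{i,j}y_i\le\omega_j$, so it contributes at most $4\theta/\eps^2\le\eps$. In this case $R_j\le a_j+\eps\le\beta+O(\eps)$.

Since $\beta-2/5>0.06$, the set $\mathcal A$ of anchored critical jobs has probability $1-O(\eps)$.

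\smallskip\noindent\emph{Step 3: The anchored jobs have to share machines.}
For $j\in\mathcal A$ and $i\in B_j$ with $\pi_i>0$, put $q_{i,j}=\lambda_jv_{i,j}z^*_{i,j}/\pi_i$. For all other pairs put $q_{i,j}=0$. By \eqref{eq:prices} we have $q_{i,j}\le z^*_{i,j}$. Moreover,
\[
\sum_i\pi_i\sum_jq_{i,j}=\sum_{j\in\mathcal A}\lambda_jb_j\ge\mu-O(\eps).
\]
The Cauchy--Schwarz inequality and $\pi(\M)\le1+O(\eps)$ yield
\begin{equation}\label{eq:cs}
\sum_i\pi_i\Big(\sum_jq_{i,j}\Big)^2\ge\mu^2-O(\eps).
\end{equation}
We expand the square and bound the two kinds of terms.

Consider a nonzero term $\pi_iq_{i,j}q_{i,u}$ with $u\ne j$ and $v_{i,u}\le v_{i,j}$. Then $(i,u)$ is a partner of $j$ of kind (I). Since $z^*\le z^0/\eps^2$, the term is at most $\lambda_jv_{i,j}z^0_{i,j}z^0_{i,u}/\eps^4$. No job of $\mathcal A$ is mobile, so all off-diagonal terms together are at most
\[
\frac2{\eps^4}\sum_{j\in\mathcal A}\lambda_j\omega_j\le\frac{2\theta}{\eps^4}=2\eps .
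\]

The diagonal terms sum to at most $\E\big[\sum_{i\in B_j}v_{i,j}(z^*_{i,j})^2\big]$. For $t\le1/2$ we have $t^2\le t/2$, and for $1/2<t\le1$ we have
\[
t^2\le\tfrac t2+\mu\big(\mu-\tfrac12\big)+2(t-\mu-2\eps)_++4\eps .
\]
The second case occurs exactly on $Q_j$, and $v_j(Q_j)<19/20$ because $j$ is ordinary. With \eqref{eq:box}, we get
\[
\sum_{i\in B_j}v_{i,j}(z^*_{i,j})^2\le\frac\mu2+\frac{19}{20}\mu\Big(\mu-\frac12\Big)+O(\eps)=\mu^2-\frac{\mu(\mu-1/2)}{20}+O(\eps).
\]
As $\mu>0.534$, the left side of \eqref{eq:cs} is at most $\mu^2-0.0009+O(\eps)$. This is a contradiction for sufficiently small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If [SLP] is infeasible, then $\OPT>1$ by Proposition~\ref{prop:valid}. Otherwise, Propositions~\ref{prop:dual} and~\ref{prop:core} show that [LP$'$] is feasible with $L=1-\eps^{30}$. Fix this value of $L$ and compute an extreme point $z$. Its support is a pseudoforest by Proposition~\ref{prop:forest}. Every ordinary job satisfies $x_j(z)+\Gamma_j(z)\ge x_j(z)+\ell_j(z)\ge1$, so it has a type by Proposition~\ref{prop:convex}. Proposition~\ref{prop:schedule} now gives a schedule of makespan at most
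\begin{equation}\label{eq:final}
1+h(1-\eps^{30})\le\alpha^*-\eps^{30}.
\end{equation}
All steps are deterministic and take polynomial time.

In the original time scale, $\OPT$ lies between $C_0=\max_jf_j(\M)$ and $|\J|\,C_0$. Binary search therefore finds a target $C\le(1+\eps^{30}/8)\OPT$ for which the procedure returns a schedule. The theorem follows with $\delta=\eps^{30}/2$.
\end{proof}

\section{Hardness results and integrality gaps}\label{sec:lower}

We first bound the integrality gap of the configuration LP. Like the constructions in \cite{Chen}, our instance is recursive. Its mechanism differs, since it must also be feasible for the stronger relaxation.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The upper bound follows from Proposition~\ref{prop:valid} and \eqref{eq:final}.

For the lower bound, fix an integer $k\ge1$. A \emph{block} consists of two machines and three jobs. One job is \emph{large}: it has $f(q)=\max\{1,2/q\}$ and speed $2$ on both machines. The other two are \emph{small}: they have $f(q)=\max\{1/2,2/q\}$, and one has speed $4$ on the first machine and the other has speed $4$ on the second. We call these the \emph{home} machines of the respective jobs.

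There is also a root job of depth $0$, which has $f(q)=\max\{1,2/q\}$ and no home. Every job of depth $d<k$ receives a private block, whose jobs and machines have depth $d+1$. The job has speed $1$ on both machines of its private block. All other speeds are zero, and the functions satisfy both assumptions of the model.

In the fractional solution, a job of depth $d$ uses both machines of its private block, for time $1$, with weight $1-d/k$. With the remaining weight $d/k$ it uses a single home machine, and a large job splits this weight evenly between its two homes. A machine of depth $d$ then has load
\[
\Big(1-\frac{d-1}k\Big)+\frac dk\Big(\frac12+\frac12\Big)=1+\frac1k .
\]
So [CLP($1+1/k$)] is feasible.

Suppose that some schedule has makespan less than $5/2$. We show by downward induction on the depth that every job uses a home machine, which is impossible for the root. Jobs of depth $k$ have no other option. Let $j$ have smaller depth. By induction, the three jobs of its private block put load at least $1/2$ on both machines of that block, and load at least $3/2$ on one of them. If $j$ uses no home machine, it runs for time $2$ on one of these machines or for time $1$ on both. In either case some machine has load at least $5/2$, a contradiction. Hence $\OPT\ge5/2$, and letting $k\to\infty$ completes the proof.
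\end{proof}

The hardness proof is a direct adaptation of a known reduction. It is the reduction from three-dimensional matching of \cite{LST90}, in the form that Bez\'akov\'a and Dani \cite{BD05} used for max-min allocation.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $X,Y,Z$ be disjoint sets of equal size, and consider a family of triples in $X\times Y\times Z$ in which each $x\in X$ occurs $n_x\ge1$ times. It is NP-complete to decide whether the family contains a perfect matching.

Create one job for each triple, with $f(q)=\max\{1,2/q\}$. Each element of $Y\cup Z$ is a machine with speed $1$ for the triples containing it. For each $x\in X$, add $n_x-1$ machines with speed $2$ for the triples containing $x$. All other speeds are zero.

If there is a perfect matching, run each matched triple on its two element machines, and each other triple on its own machine of speed $2$. The makespan is $1$.

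Conversely, in a schedule of makespan less than $2$, each machine processes at most one job, and each job receives speed at least $2$. For each $x$, some triple containing $x$ gets none of the $n_x-1$ machines of $x$, so it uses both of its element machines. Choosing one such triple for each $x$ gives a perfect matching. Hence it is NP-hard to distinguish $\OPT=1$ from $\OPT\ge2$.
\end{proof}

\section*{Conclusion}

Unless $P=NP$, the approximability threshold of malleable scheduling on unrelated machines is at least $2$, and it is strictly less than the integrality gap $\alpha^*$ of the assignment LP. Our perturbation moves each job only slightly, and a sizeable improvement of the ratio is likely to need a different way of resolving the competition for slow machines. The exact integrality gap of the configuration LP remains open. So does the existence of a $2$-approximation, whose analysis would have to use a lower bound other than that LP.

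\end{document}
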